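# A short martingale proof of homogenization for flows in stochastic turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bailleul and Catellier used rough flows to prove that the flow of $\dot x=v+\varepsilon F(x)$, recentred and rescaled in time, converges locally uniformly in law to a Brownian flow. We give a short proof, under weaker hypotheses, that uses only textbook martingale theory. One change of variables splits the motion exactly into a martingale and a drift. One nonnegative supermartingale then controls the dependence on the starting point.

## 1. The theorem

Let $v\in\mathbb R^d\setminus\{0\}$, and let $F:\mathbb R^d\to\mathbb R^d$ be a centred stationary random field with $C^3$ paths. Put $\mathcal G_\Lambda=\sigma(F(x):x\in\Lambda)$ and
$$\alpha(r)=\sup\big\{|P(A\cap A')-P(A)P(A')| : A\in\mathcal G_\Lambda,\ A'\in\mathcal G_{\Lambda'},\ \operatorname{dist}(\Lambda,\Lambda')\ge r\big\}$$
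for $r>0$, with $\alpha(r)=1$ for $r\le0$. Let $\varphi^\varepsilon_{t,s}$ be the flow, from time $s$ to time $t$, of
$$\dot x_t=\varepsilon^{-1}F(x_t+\varepsilon^{-2}tv).$$
Set
$$C(x,y)=\int_{\mathbb R}E[F(x)\otimes F(y+uv)]\,du,\qquad \bar b=\int_0^\infty E[DF(uv)F(0)]\,du .$$
Let $V$ be a Brownian vector field with covariance $C$. That is, $V$ is centred Gaussian and $E[V(x,t)\otimes V(y,s)]=\min(s,t)\,C(x,y)$. Let $\varphi_{t,s}$ be the flow of the Itô equation
$$dy_t=\bar b\,dt+V(y_t,dt).$$

**Theorem.** *Suppose that, for some $\kappa,q\in(0,\infty)$ with $\kappa+\frac1q<\min(\frac12,\frac1d)$,*
$$\sum_{k=0}^3E|D^kF(0)|^q<\infty\qquad\text{and}\qquad\int_0^\infty\alpha(r)^\kappa\,dr<\infty .$$
*Let $T>0$ and let $K\subset\mathbb R^d$ be compact. As $\varepsilon\to0$, $\varphi^\varepsilon_{\cdot,0}$ converges in law to $\varphi_{\cdot,0}$ in $C([0,T]\times K)$. More generally, $\varphi^\varepsilon$ converges in law to $\varphi$ in $C(\{0\le s\le t\le T\}\times K)$.*

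This contains the main result of Bailleul and Catellier [BC, Theorem 6 in the arXiv version]. With $q=2a_0$ in their notation, they assume the stronger inequality $\kappa+\frac2q<\min(\frac13,\frac1d)$. They also assume $C^3_b$ paths and $q$-th moments of local suprema.

Their limit is the same flow, written in Stratonovich form. Indeed, subtracting the Itô correction $\frac12\int_{\mathbb R}E[DF(0)F(uv)]\,du$ from $\bar b$ gives their drift
$$\mathsf b=\tfrac12\int_0^\infty E[DF(uv)F(0)-DF(0)F(uv)]\,du .$$

### Previous work

Kesten and Papanicolaou [KP] proved the limit theorem for one particle. Kunita ([K84], [K90, Chapter 5]) proved convergence of flows for mixing random ODEs under different hypotheses, obtaining tightness from high-moment estimates on the flow.

The proof in [BC] lifts the vector field to a rough driver. It then combines:

- moment bounds for the field's integrals and iterated integrals;
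- a Besov-space tightness criterion for rough drivers;
- an invariance principle for iterated integrals, obtained through the Kurtz–Protter theorem;
- the continuity theorem for rough flows, and their identification with stochastic flows [BR].

Related homogenization theorems [KM, CFKMZ, HL] use rough paths in Banach spaces. In particular, [CFKMZ] lowers the order of the moments required from above 6 to above 2. These approaches also need convergence and moment bounds for iterated integrals.

### What is new

The contribution is the proof, which needs none of the four ingredients above. The weaker hypotheses are a by-product.

The main simplification is Step 2 below. After localization, the coefficients of the corrected equation are bounded by one stationary sequence that does not depend on the starting point. Discounting by this sequence turns the $p$-th power of a Sobolev seminorm of the corrected flow into a supermartingale. This gives tightness without any moment bound on the derivative of the flow.

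The individual devices are classical. The corrector is Gordin's [G], used as in the perturbed test function method [PSV, Ku]. Discounting an almost-supermartingale comes from Robbins and Siegmund [RS]. Sobolev norms are used for tightness of flows in [K90], and the cutoff is that of [BC].

## 2. Standard facts

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $|\cdot|$ for the Euclidean norm of vectors, matrices and tensors. We put $\|w\|_{C^k}=\sum_{j\le k}\sup|D^jw|$. Define $p$ by
$$\frac1p=\kappa+\frac1q,\qquad\text{so that}\qquad \max(2,d)<p<q .$$

We use the ergodic theorem, Burkholder's inequality, Kolmogorov's tightness criterion, the maximal inequality for nonnegative supermartingales, and the following three facts.

**(A) Davydov's inequality** [D]. Let $\xi$ be $\mathcal G_\Lambda$-measurable and $\eta$ be $\mathcal G_{\Lambda'}$-measurable, with $\operatorname{dist}(\Lambda,\Lambda')\ge r$. If $\frac1q+\frac1s<1$, then
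$$|\operatorname{Cov}(\xi,\eta)|\le c\,\alpha(r)^{1-1/q-1/s}\|\xi\|_q\|\eta\|_s .$$
For centred $\xi$, taking $s$ conjugate to $p$ gives, by duality,
$$\|E[\xi\mid\mathcal G_{\Lambda'}]\|_p\le c\,\alpha(r)^\kappa\|\xi\|_q .$$

**(B) Morrey's inequality.** On a ball $B$, since $p>d$,
$$|w(x)-w(y)|\le c\,\|Dw\|_{L^p(B)}|x-y|^{1-d/p},$$
and $W^{3,p}(B)$ embeds continuously in $C^2(B)$.

**(C) Well-posedness of the limit.** Let $W$ be a Brownian vector field with a $C^2_b$ covariance $a(x,y)$, and let $b$ be bounded and Lipschitz. The equation $dy=b(y)\,dt+W(y,dt)$ has pathwise unique solutions, also up to stopping times. They form a jointly continuous flow of homeomorphisms of $\mathbb R^d$ [K90, §§3.4, 4.5].

The joint law of the solutions started at $\ell$ given points is the unique solution of the martingale problem for
$$\mathcal L\zeta=\sum_i b(x_i)\cdot\nabla_i\zeta+\frac12\sum_{i,j}a(x_i,x_j):\nabla_i\nabla_j\zeta,\qquad \zeta\in C_c^\infty((\mathbb R^d)^\ell).$$
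Uniqueness holds because a nonnegative $C^2_b$ matrix function has a Lipschitz square root [SV, Theorem 5.2.3 and §6.3].

These facts show that the objects in the theorem are well defined. By (A) with $s=q$, the integrals defining $\bar b$, $C$ and the first two derivatives of $C$ converge absolutely, and $C\in C^2_b$. So (C) defines $\varphi$. By (B), the supremum of $|F|$ on a unit cube lies in $L^p$. Since $\sum_{z\in\mathbb Z^d\setminus\{0\}}|z|^{-p}<\infty$, the Borel–Cantelli lemma shows that $F$ grows at most linearly. Hence each $\varphi^\varepsilon_{t,s}$ is a diffeomorphism of $\mathbb R^d$.

## 3. Proof of the theorem

Fix $R>0$ and let $B=\{|x|\le 2R\}$. Let $\theta$ be a smooth function, equal to $1$ on $\{|x|\le R\}$ and supported in the interior of $B$. Put $f_t(x)=\theta(x)F(x+tv)$, and define $X_t=X_t(x)$ by
$$\dot X_t=\varepsilon f_t(X_t),\qquad X_0=x\in B .$$
Then $X_t$ stays in $B$, and $\psi^\varepsilon_t:=X_{t/\varepsilon^2}$ is a cut-off version of $\varphi^\varepsilon_{t,0}$. We prove that $\psi^\varepsilon$ converges and remove the cutoff at the end.

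Let $\varepsilon\le1$, $N=\lceil T/\varepsilon^2\rceil$ and $\mathcal F_n=\sigma(f_t:t\le n)$. Constants $c$ do not depend on $\varepsilon$. We work on the path space of $F$. There, translation by $v$ is mixing, hence ergodic, because $\alpha(r)\to0$.

### Step 1. An exact decomposition

Let $u\ge0$, $x\in B$ and $|\beta|\le3$. The variable $\partial^\beta f_u(x)$ is centred, bounded in $L^q$, and determined by $F$ on $B+uv$. The $\sigma$-field $\mathcal F_0$ is determined by $F$ on $B+(-\infty,0]v$. By (A),
$$\big\|E[\partial^\beta f_u(x)\mid\mathcal F_0]\big\|_p\le c\,\alpha(u|v|-4R)^\kappa .$$
Take $p$-th powers, integrate over $x\in B$, sum over $\beta$, and apply (B). This gives
$$\big(E\,\|E[f_u\mid\mathcal F_0]\|_{C^2}^p\big)^{1/p}\le c\,\alpha(u|v|-4R)^\kappa. \tag{1}$$
Here conditional expectations of fields are taken in the separable Banach space $W^{3,p}(B)$. They commute with differentiation, and with evaluation at points measurable for the conditioning $\sigma$-field.

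The right side of (1) is integrable in $u$. Hence
$$\chi_n=\int_n^\infty E[f_u\mid\mathcal F_n]\,du,\qquad n\in\mathbb Z,$$
is a stationary sequence in $L^p(\Omega;C^2(B))$. For $n\le t<n+1$ define
$$h_t=\chi_{n+1}+\int_t^{n+1}f_u\,du=\int_t^\infty E[f_u\mid\mathcal F_{n+1}]\,du,$$
$$g_t=(Dh_t)f_t,\qquad m_n=h_n-\chi_n .$$
The field $m_n$ is $\mathcal F_{n+1}$-measurable, and $E[m_n\mid\mathcal F_n]=0$.

On $(n,n+1)$ we have $\partial_th_t=-f_t$, so the chain rule gives
$$\frac d{dt}\big[X_t+\varepsilon h_t(X_t)\big]=\varepsilon^2g_t(X_t).$$
Integrating, we find that $Y_n:=X_n+\varepsilon\chi_n(X_n)$ satisfies
$$Y_{n+1}=Y_n+\varepsilon\,m_n(X_n)+\varepsilon^2\int_n^{n+1}g_t(X_t)\,dt. \tag{2}$$

Everything in (2) is controlled by
$$\rho_n=1+\|\chi_n\|_{C^2}+\|\chi_{n+1}\|_{C^2}+\int_n^{n+1}\|f_t\|_{C^2}\,dt .$$
This sequence is stationary, lies in $L^p$, and depends on neither $x$ nor $\varepsilon$. The variable $\rho_n$ is $\mathcal F_{n+1}$-measurable. For $s,t\in[n,n+1]$,
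$$\|h_n\|_{C^2},\ \|m_n\|_{C^2}\le\rho_n,\qquad\int_n^{n+1}\|g_u\|_{C^1}\,du\le\rho_n^2,\qquad|X_t-X_s|\le\varepsilon\rho_n. \tag{3}$$
Since $p>2$,
$$E\max_{-1\le n<N}(\varepsilon\rho_n)^p\le(N+1)\,\varepsilon^pE\rho_0^p\longrightarrow0. \tag{4}$$

We now compute the mean drift and the covariance in (2). For $0\le t<1$ the field $f_t$ is $\mathcal F_1$-measurable. So the conditioning in $h_t$ may be dropped when we take the expectation of a product with $f_t$. By stationarity,
$$b(x):=E\int_0^1g_t(x)\,dt=\int_0^\infty E[Df_u(x)f_0(x)]\,du .$$
Thus $b=\bar b$ on $\{|x|<R\}$. Extended by zero outside $B$, the field $b$ is bounded and Lipschitz by (3).

Next, $h_0=\chi_0+m_0$ is an orthogonal sum, and the left limit $h_{1-}=\chi_1$ has the law of $\chi_0$. Therefore
$$\begin{aligned}a(x,y):=E[m_0(x)\otimes m_0(y)]&=E[h_0(x)\otimes h_0(y)-h_{1-}(x)\otimes h_{1-}(y)]\\&=\int_0^1E[f_t(x)\otimes h_t(y)+h_t(x)\otimes f_t(y)]\,dt\\&=\theta(x)\theta(y)\,C(x,y).\end{aligned}$$
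Let $\psi_t$ be the flow from time $0$ of $dy=b(y)\,dt+\theta(y)V(y,dt)$. Its $\ell$-point generator is the operator $\mathcal L$ of (C), with these $a$ and $b$.

### Step 2. Equicontinuity in space

**Lemma 1.** *For every $\lambda>0$,*
$$\limsup_{\varepsilon\to0}P\Big(\sup_{0\le t\le N}\int_B|DX_t|^p\,dx>4^p\lambda e^\lambda\Big)\le\frac c\lambda .$$

*Proof.* Put $J_t=DX_t$ and
$$Z_n=DY_n=(I+\varepsilon D\chi_n(X_n))J_n,\qquad Z_n'=(I+\varepsilon Dh_n(X_n))J_n .$$
Differentiating (2) in $x$ gives
$$Z_n'=Z_n+\varepsilon Dm_n(X_n)J_n,\qquad Z_{n+1}=Z'_n+\varepsilon^2\int_n^{n+1}Dg_t(X_t)J_t\,dt .$$
Consider the decreasing events
$$G_n=\{\varepsilon\rho_k\le\tfrac12\text{ for }-1\le k<n\}\in\mathcal F_n .$$
On $G_n$, Gronwall's lemma gives $|J_n|\le\sqrt d\,e^{n/2}$, so the expectations below are finite.

*The martingale step.* On $G_n$ we have $\varepsilon|D\chi_n|\le\varepsilon\rho_{n-1}\le\frac12$, hence $|J_n|\le2|Z_n|$. So $w=Z'_n-Z_n$ satisfies $|w|\le2\varepsilon\rho_n|Z_n|$ and $E[w\mid\mathcal F_n]=0$. Taylor's formula gives
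$$|z+w|^p\le|z|^p+p|z|^{p-2}\langle z,w\rangle+c\,(|z|^{p-2}|w|^2+|w|^p).$$
Take $z=Z_n$ and condition on $\mathcal F_n$. The linear term vanishes. Since $\varepsilon\le1\le\rho_n$, we obtain, with $c_0=c_0(p)$,
$$E\big[|Z_n'|^p\mid\mathcal F_n\big]\le\exp\big(c_0\varepsilon^2E[\rho_n^p\mid\mathcal F_n]\big)\,|Z_n|^p\qquad\text{on }G_n. \tag{5}$$

*The drift step.* On $G_{n+1}$ we also have $|J_n|\le2|Z_n'|$. By Gronwall's lemma, $|J_t|\le2|J_n|$ for $t\in[n,n+1]$. So (3) gives
$$|Z_{n+1}|\le\exp(4\varepsilon^2\rho_n^2)\,|Z_n'|\qquad\text{on }G_{n+1}. \tag{6}$$

The exponential factors in (5) and (6) do not depend on $x$. We may therefore integrate over $B$ and discount them. Set
$$A_n=\varepsilon^2\sum_{k=0}^{n-1}\big(c_0E[\rho_k^p\mid\mathcal F_k]+4p\rho_k^2\big),\qquad S_n=\mathbf 1_{G_n}\,e^{-A_n}\int_B|Z_n|^p\,dx .$$
By (6),
$$S_{n+1}\le\mathbf 1_{G_n}\exp\big(-A_n-c_0\varepsilon^2E[\rho_n^p\mid\mathcal F_n]\big)\int_B|Z_n'|^p\,dx .$$
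Then (5) gives $E[S_{n+1}\mid\mathcal F_n]\le S_n$. Thus $(S_n)$ is a nonnegative supermartingale with $S_0\le c$, and $P(\sup_nS_n>\lambda)\le c/\lambda$.

By stationarity $EA_N\le c$, so $P(A_N>\lambda)\le c/\lambda$. By (4), $P(G_N)\to1$. Finally, on $G_N$ we have $|J_t|\le4|Z_n|$ for $t\in[n,n+1]$ and $n<N$, so that
$$\int_B|J_t|^p\,dx\le4^pe^{A_N}S_n .$$
The lemma follows. ∎

### Step 3. Finitely many particles

**Lemma 2.** *For $x_1,\dots,x_\ell\in B$, the process $(\psi^\varepsilon(x_i))_{i\le\ell}$ converges in law to $(\psi(x_i))_{i\le \ell}$ in $C([0,T];(\mathbb R^d)^\ell)$.*

*Proof.* Let $x=(x_1,\dots,x_\ell)$, and let all maps and vector fields act on such tuples componentwise. Then (2) still holds, and (3) holds up to constants.

*Tightness.* By (2),
$$Y_n=Y_0+\varepsilon\sum_{k=0}^{n-1}m_k(X_k)+\varepsilon^2\int_0^ng_t(X_t)\,dt .$$
Regard each term as a function of the time $\varepsilon^2n$, interpolated linearly. Burkholder's inequality gives
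$$\Big\|\varepsilon\sum_{k=j}^{n-1}m_k(X_k)\Big\|_p\le c\,\|\rho_0\|_p\,\big(\varepsilon^2(n-j)\big)^{1/2}.$$
Since $p>2$, the martingale term is tight by Kolmogorov's criterion.

The increments of the integral term are dominated by those of $c\,\varepsilon^2\sum_{k=0}^{n-1}\rho_k^2$. By the ergodic theorem, this increasing process converges almost surely, uniformly on $[0,T]$, to a linear function. So the integral term is tight too.

By (3) and (4), the uniform distance between $\psi^\varepsilon(x)$ and the interpolation of $Y$ tends to $0$ in probability. Hence $\psi^\varepsilon(x)$ is tight as $\varepsilon\to0$.

*Taylor expansion.* Fix $\zeta\in C_c^\infty((\mathbb R^d)^\ell)$ and define random functions on $B^\ell$ by
$$w_n=\nabla\zeta\cdot\int_n^{n+1}g_t\,dt+\tfrac12D^2\zeta(m_n,m_n)-\mathcal L\zeta .$$
They are stationary, they are centred by the definitions of $a$ and $b$, and $\|w_n\|_{C^1}\le c\rho_n^2$. Moreover,
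$$\zeta(Y_{n+1})-\zeta(Y_n)=\varepsilon\nabla\zeta(Y_n)\cdot m_n(X_n)+\varepsilon^2(\mathcal L\zeta+w_n)(X_n)+r_n, \tag{7}$$
where
$$|r_n|\le c\,\varepsilon^2\rho_n^2\min(1,\varepsilon\rho_n).$$
If $\varepsilon\rho_n\le1$, this is Taylor's formula combined with (2), (3) and $|Y_n-X_n|\le c\varepsilon\rho_n$. If $\varepsilon\rho_n>1$, it holds because every other term of (7) is at most $c\varepsilon^2\rho_n^2$ in absolute value. By dominated convergence,
$$\sum_{n=0}^{N-1}E|r_n|\le c\,E[\rho_0^2\min(1,\varepsilon\rho_0)]\longrightarrow0 .$$

*Averaging.* Fix an integer $L\ge1$ and put $\bar\rho=\rho_0+\dots+\rho_{L-1}$. For $n\le N$, cut $\{0,\dots,n-1\}$ into blocks of length $L$, with fewer than $L$ indices left over. In each block, replace $X_k$ by its value at the start of the block. By (3) and stationarity,
$$E\Big|\varepsilon^2\sum_{k=0}^{n-1}w_k(X_k)\Big|\le c\,E\sup_{B^\ell}\Big|\frac1L\sum_{k=0}^{L-1}w_k\Big|+c\,E[\bar\rho^{\,2}\min(1,\varepsilon\bar\rho)]+cL\varepsilon^2,$$
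with $c$ independent of $L$. The last two terms vanish as $\varepsilon\to0$.

The first term vanishes as $L\to\infty$. Indeed, the mean ergodic theorem applies at each point of a finite $\delta$-net of $B^\ell$. Passing from the net to $B^\ell$ costs at most $c\delta E\rho_0^2$, and $\delta$ is arbitrary. So the left side tends to $0$ with $\varepsilon$, uniformly in $n\le N$.

*Identification.* Sum (7) and use (3) once more. For each $t\le T$,
$$\zeta(\psi_t^\varepsilon(x))-\zeta(x)-\int_0^t\mathcal L\zeta(\psi^\varepsilon_u(x))\,du=M_{\lceil t/\varepsilon^2\rceil}+o(1)\quad\text{in }L^1,$$
where $M_n=\varepsilon\sum_{k=0}^{n-1}\nabla\zeta(Y_k)\cdot m_k(X_k)$ is an $(\mathcal F_n)$-martingale.

Take the increment of this identity between times $s<t$. Multiply it by a bounded continuous function of $(\psi^\varepsilon_u(x))_{u\le s}$, which is $\mathcal F_{\lceil s/\varepsilon^2\rceil}$-measurable, and take expectations. The martingale contributes zero. Hence every limit law solves the martingale problem for $\mathcal L$, and (C) identifies it. ∎

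### Step 4. Conclusion

*The cut-off flows converge.* By Lemma 1 and (B),
$$|\psi^\varepsilon_t(x)-\psi^\varepsilon_t(y)|\le H_\varepsilon|x-y|^{1-d/p}\qquad(t\le T,\ x,y\in B),$$
where $H_\varepsilon$ is bounded in probability as $\varepsilon\to0$. If $(x_i)$ is a finite $\delta$-net of $B$ and $|x-y|\le\delta$, then
$$|\psi^\varepsilon_t(x)-\psi^\varepsilon_s(y)|\le3H_\varepsilon\delta^{1-d/p}+\max_i|\psi^\varepsilon_t(x_i)-\psi^\varepsilon_s(x_i)| .$$
Together with Lemma 2, this gives tightness in $C([0,T]\times B)$ along any sequence $\varepsilon\to0$. Lemma 2 also identifies the limit. So $\psi^\varepsilon\to\psi$ in law in that space.

*Removing the cutoff.* Take $R>\max_K|x|$ and restrict all flows to $[0,T]\times K$. Let $U_R$ be the open ball of radius $R$ about $0$ in $C([0,T]\times K)$. The equations with and without cutoff agree on $\{|x|<R\}$. By uniqueness and continuity, almost surely $\varphi^\varepsilon_{\cdot,0}=\psi^\varepsilon$ on $\{\psi^\varepsilon\in U_R\}$, and $\psi=\varphi_{\cdot,0}$ on $\{\varphi_{\cdot,0}\in U_R\}$. So for every open set $O$,
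$$\liminf_{\varepsilon\to0}P(\varphi^\varepsilon_{\cdot,0}\in O)\ge\liminf_{\varepsilon\to0}P(\psi^\varepsilon\in O\cap U_R)\ge P(\psi\in O\cap U_R)\ge P(\varphi_{\cdot,0}\in O\cap U_R).$$
Let $R\to\infty$. The portmanteau theorem gives the first assertion of the theorem.

*Two time parameters.* Since $K$ is arbitrary, $\varphi^\varepsilon_{\cdot,0}\to\varphi_{\cdot,0}$ in law for locally uniform convergence on $[0,T]\times\mathbb R^d$. We have $\varphi_{t,s}=\varphi_{t,0}\circ\varphi_{s,0}^{-1}$, and likewise for $\varphi^\varepsilon$. By the continuous mapping theorem, it suffices to check that inversion is continuous. This is a classical fact [A], and we recall the argument.

Let $\phi^j\to\phi$ locally uniformly, where these are jointly continuous families of homeomorphisms of $\mathbb R^d$ indexed by $[0,T]$. Let $(s_j,y_j)\to(s,y)$, put $x=\phi_s^{-1}(y)$, and let $\Sigma$ be any sphere centred at $x$. Since $y\notin\phi_s(\Sigma)$, for large $j$ the segment from $\phi^j_{s_j}(x)$ to $y_j$ misses $\phi^j_{s_j}(\Sigma)$.

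The preimage of this segment under $\phi^j_{s_j}$ is connected, contains $x$ and misses $\Sigma$. So it lies inside $\Sigma$. Hence $(\phi^j_{s_j})^{-1}(y_j)\to x$, which means that the inverses converge locally uniformly in $(s,y)$. This completes the proof of the theorem. ∎
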